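\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[skip=10pt plus1pt, indent=20pt]{parskip}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\mpa}[3]{m_{\mathrm{Aff}}(#1 ; #2, #3)}

\title{Large line evasive sets from determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this note, we give a short proof of the theorem of F\"uhrer and Taranchuk that $\F_q^n$ contains a set of
\[
\Omega\left(q^{\,n\left(1-\frac{2}{t^2+t}\right)}\right)
\]
points with at most $t$ on any line. We keep their idea of adding forms of distinct degrees, but write the forms as determinants and treat all dimensions at once. The proof needs no facts about norms or traces and no field reduction. For every $n$, it partitions $\F_q^n$ into such sets, all of the same size.

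Separately, we show that when $\binom{t+1}{2}$ divides $n$, the maximality of these sets follows from a count of degrees, independently of the construction.
\end{abstract}

\section{Introduction}

Throughout, $\F_q$ is the field with $q$ elements, and $n$ and $t$ are positive integers. A \textit{line} of the affine space $\AG(n,q)=\F_q^n$ is a set $\{ax+b : x\in\F_q\}$ with $a,b\in\F_q^n$ and $a\neq 0$. A set of points is \textit{$t$-line evasive} if no line contains more than $t$ of them, and $\mpa{t}{n}{q}$ stands for the largest size of such a set. The $2$-line evasive sets are the affine caps.

For fixed $t<q$, Lin and Wolf \cite{LW} used forms with no non-trivial zero to show that
\[
\mpa{t}{n}{q}=\Omega\left(q^{n\left(1-\frac{1}{t+1}\right)}\right).
\]
F\"uhrer and Taranchuk \cite[Theorem 1.1]{FT} replaced $\frac{1}{t+1}$ by $\frac{2}{t^2+t}$, and applied their sets to vector space Ramsey numbers and to bipartite Tur\'an numbers. As noted in \cite{BCC}, their bound exceeds what the probabilistic method gives. We know of no proof other than the original one. We prove the theorem in the following form.

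\begin{thm}\label{mainthm}
Let $q$ be a prime power, let $t<q$, and put $k=\left\lceil n/\binom{t+1}{2}\right\rceil$. Then $\F_q^n$ can be partitioned into $q^k$ sets, each of which is $t$-line evasive and has exactly $q^{n-k}$ points. In particular,
\[
\mpa{t}{n}{q}\geq q^{n-k}>\frac{1}{q}\cdot q^{n\left(1-\frac{2}{t^2+t}\right)}.
\]
\end{thm}

This is the bound obtained in \cite{FT}, with the same constant. The proof there has two stages. The first treats $n=\binom{t+1}{2}$. It quotes the fact that the norm $y\mapsto y^{1+q+\cdots+q^{d-1}}$ of $\F_{q^d}$ is a form of degree $d$ over $\F_q$ with no non-trivial zero, expands this norm along a line, and adds the norms for $d=1,\dots,t$. The second stage applies the first over $\F_{q^k}$, returns to $\F_q$ by field reduction, and averages over the parts induced on a subspace.

The proof below has a single stage, and it rests on three facts.
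\begin{enumerate}
\item For each $d\leq t$ there is a field extension of $\F_q$ of degree $d$.
\item For $d\times d$ matrices $A$ and $B$, the polynomial $\det(Ax+B)$ equals $(\det A)x^d$ plus terms of lower degree.
\item A polynomial of degree $d\geq1$ over a field takes each value at most $d$ times.
\end{enumerate}
In particular, the fields involved no longer grow with $n$.

What we simplify is the argument; the main idea remains that of \cite{FT}. The determinant of a multiplication map is one of the classical definitions of the norm, so for $n=\binom{t+1}{2}$ our sets are those of F\"uhrer and Taranchuk, and for larger $n$ they are products of sections of those sets. Taking products is a standard device in this area (see \cite{LW} and \cite[Section 6]{FT}). Dvir and Lovett \cite{DL} had earlier combined it with sums of powers of distinct degrees to construct subspace evasive sets.

\subsection{Outline of paper}

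Section 2 contains the whole proof of Theorem \ref{mainthm}. Section 3, which is not needed for that proof, recovers and generalizes the accompanying maximality result of \cite{FT} by a different argument. In Section 4, we explain why a proof of this kind must use some special property of the field.

\section{Proof of Main Theorem}

For each $d\leq t$, identify $\F_q^d$ with $\F_{q^d}$ by choosing a basis, and represent $w\in\F_q^d$ by the $d\times d$ matrix of the $\F_q$-linear map $y\mapsto wy$. This matrix depends linearly on $w$, and it is invertible when $w\neq0$. For $d=1$ we use the basis $\{1\}$, so that the matrix is $w$ itself.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Append zeros to $v\in\F_q^n$ until it has length $k\binom{t+1}{2}$. Cut the result into $k$ rows of equal length, and cut each row into blocks of lengths $1,2,\dots,t$. Let $v_{i,d}$ be the matrix representing the block of length $d$ in row $i$, and put
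\[
P_i(v)=\det v_{i,1}+\det v_{i,2}+\cdots+\det v_{i,t}.
\]
The $q^k$ sets $S_u=\{v\in\F_q^n : P_i(v)=u_i \text{ for } 1\leq i\leq k\}$, where $u\in\F_q^k$, partition $\F_q^n$.

Given a line $\{ax+b: x\in\F_q\}$, choose a row $i$ in which $a$ is non-zero. The polynomial $\det(a_{i,d}\,x+b_{i,d})$ is constant if $a_{i,d}=0$. Otherwise it has degree exactly $d$, because $\det a_{i,d}\neq0$. Thus $P_i(ax+b)$ has at least one non-constant summand, and no two of these have the same degree. Its degree therefore lies between $1$ and $t$, so it takes the value $u_i$ at most $t$ times. Hence every $S_u$ is $t$-line evasive.

Finally, fewer than $\binom{t+1}{2}$ zeros were appended, so each row begins with a coordinate $v_{i,1}$ of $v$. The equation $P_i(v)=u_i$ expresses this coordinate in terms of the rest of its row. Hence $|S_u|=q^{n-k}$, and the bound follows from $k<\frac{2n}{t^2+t}+1$.
\end{proof}

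\section{Maximality of the line evasive sets}

A $t$-line evasive set is \textit{maximal} if no point can be added to it without creating $t+1$ collinear points. F\"uhrer and Taranchuk \cite[Section 3]{FT} prove that their sets are maximal by solving a triangular system of norm equations. We show that this holds for any polynomials with the same parameters.

We use the theorem of Chevalley \cite{Chevalley}: \textit{forms of positive degree over $\F_q$ have a common non-trivial zero over $\F_q$ whenever the number of variables exceeds the sum of their degrees.} For $k=1$, part (a) below is the observation made in \cite[Section 6]{FT}. Part (b) comes from the same argument with one extra variable.

\begin{thm}\label{maximal}
Let $t<q$, and let $P=(P_1,\dots,P_k):\F_q^n\to\F_q^k$ be given by any $k$ polynomials of degree at most $t$. Suppose that every fiber of $P$ is $t$-line evasive. Then:
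\begin{enumerate}
\item[(a)] $n\leq k\binom{t+1}{2}$.
\item[(b)] If $n=k\binom{t+1}{2}$, then every fiber of $P$ is a maximal $t$-line evasive set.
\end{enumerate}
\end{thm}

\begin{proof}
For any fixed $b\in\F_q^n$, write
\[
P_i(ax+b)=P_i(b)+F_{i,1}(a)x+\cdots+F_{i,t}(a)x^t,
\]
where $F_{i,d}$ is either zero or a form of degree $d$ in $a$. If the $F_{i,d}$ had a common zero $a\neq0$, then one fiber would contain all $q>t$ points of a line. So they have none. The degrees of the non-zero $F_{i,d}$ sum to at most $k\binom{t+1}{2}$, and (a) follows from Chevalley's theorem.

For (b), let $u\in\F_q^k$ and let $b$ be any point with $P(b)\neq u$. Choose distinct non-zero $x_1,\dots,x_t\in\F_q$, and put
\[
h(x)=\prod_{j=1}^t\left(1-\frac{x}{x_j}\right)=1+h_1x+\cdots+h_tx^t.
\]
The homogeneous system
\[
F_{i,d}(a)=(P_i(b)-u_i)\,h_d\,z^d\qquad(1\leq i\leq k,\ 1\leq d\leq t)
\]
has $n+1>k\binom{t+1}{2}$ unknowns, so it has a solution $(a,z)\neq(0,0)$. By the first paragraph $z\neq0$, and we may scale the solution so that $z=1$. Then
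\[
P(ax+b)-u=h(x)\,(P(b)-u).
\]
Thus $P(ax_j+b)=u$ for each $j$, and in particular $a\neq0$. So $b$ lies on a line with $t$ points of $P^{-1}(u)$, and it cannot be added to this set.
\end{proof}

When $\binom{t+1}{2}$ divides $n$, part (b) shows that the sets $S_u$ of Section 2 are maximal. It also gives \cite[Theorem 3.2]{FT}, because a polynomial of degree $t$ in $\binom{t+1}{2}$ variables over $\F_{q^k}$ becomes, in coordinates, $k$ polynomials of degree at most $t$ in $k\binom{t+1}{2}$ variables over $\F_q$.

\section{Concluding Remarks}

By Theorem \ref{maximal}(a), the value of $k$ in Theorem \ref{mainthm} is the smallest possible for a partition into the fibers of $k$ polynomials of degree at most $t$.

To prove that the sets $S_u$ are line evasive, we used only one property of $\F_q$: for each $d\leq t$, there is a $d$-dimensional space of $d\times d$ matrices whose non-zero members are invertible. Some such input is necessary. Over an algebraically closed field, the $kt$ forms $F_{i,d}$ have a common non-trivial zero as soon as $n>kt$, and then a fiber contains a line. A choice of polynomials of degree at most $t$ that works over every field must therefore have $k\geq n/t$, which corresponds to the exponent $1-\frac1t$ instead of $1-\frac{2}{t^2+t}$.

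\end{document}
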